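# A short proof of the nonexistence of (1,k)-sign multi-solitons, k ≥ 6, for the planar damped Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishizuka recently proved that no solution of the damped nonlinear Klein–Gordon equation on $\mathbb R^2$ is asymptotic to one ground state together with $k\ge6$ ground states of the opposite sign. We give a short, self-contained proof. A bound on the length of the trajectory of the centres shows that $\sum|z_i|^2\le(5+o(1))D^2$, where $D$ is their minimal distance. Comparing areas shows that $\sum|z_i|^2\ge k(k+1)D^2/8$. Hence $k\le5$.

## 1. Introduction

Let $\alpha>0$, $p>2$ and $f(u)=|u|^{p-1}u$. We consider solutions $(u,\partial_tu)\in C([0,\infty);H^1\times L^2)$ of

$$\partial_t^2u+2\alpha\partial_tu-\Delta u+u-f(u)=0,\qquad x\in\mathbb R^2. \tag{1}$$

Let $Q$ be the ground state, that is, the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$ [K]. A solution is a *$(1,k)$-sign soliton solution* if there are functions $y_0,\dots,y_k:[0,\infty)\to\mathbb R^2$ such that, as $t\to\infty$,

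$$\Big\|u-Q(\cdot-y_0)+\sum_{i=1}^kQ(\cdot-y_i)\Big\|_{H^1}+\|\partial_tu\|_{L^2}\to0,\qquad \min_{i\ne j}|y_i-y_j|\to\infty. \tag{2}$$

It is a *$(k,1)$-sign soliton solution* if $-u$ satisfies (2).

**Theorem** (Ishizuka [I4, Theorem 1.1]). *For all $\alpha>0$, $p>2$ and $k\ge6$, equation (1) has no $(1,k)$-sign or $(k,1)$-sign soliton solution.*

### Previous results

Côte, Martel, Yuan and Zhao [CMYZ] classified two-soliton solutions, and Ishizuka [I1, I2, I3] treated three and four solitons. Côte and Du [CD] excluded multi-solitons of a single sign. They also constructed $(1,k)$-sign solutions on centred regular polygons for $k=3,4,5$, so the theorem is sharp. They conjectured that such polygonal solutions do not exist for $k\ge7$, and identified $k=6$ as critical.

The only previous proof of the theorem that I know is that of [I4]. It has three stages.

1. Using estimates from [I1], it reduces (1) to the gradient flow of a pair energy with nonlinear corrections.
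2. It proves a gradient inequality for this energy. This involves classifying balanced configurations and studying a ten-dimensional Hessian at a best-fitting hexagon.
3. It applies the Cauchy–Schwarz deficit method of [I3] to extract a self-similar limit along a sequence of times. It derives a second system of balance equations for that limit and excludes $k\ge7$ and $k=6$ separately.

### What is new

The contribution of this paper is a simpler proof of the same statement.

- **The third stage is eliminated.** A new sharp inequality, (A) below, bounds the length of the trajectory directly. An area comparison then excludes all $k\ge6$ at once.
- **No Hessian is needed.** Both (A) and the gradient inequality follow from one comparison of force with energy and from the fact that the angles around a point sum to $2\pi$.
- **Only the leading pair energy is used.** Its corrections are treated as errors throughout.
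- **The reduction to an ODE is proved directly.** It needs no analysis of unstable modes and no estimates from earlier papers on multi-solitons.

Several ideas are borrowed, and each is proved below in the form needed. From [I4] I take the form of inequality (B) and its role in bounding the energy from below, the sign of the two-body remainder, and the use of the Fermat point. The orthogonality condition is that of [IN, I1]. The cross term in §4.3 is a device of Haraux and Jendoubi [HJ]. Bounding length by a gradient inequality is Łojasiewicz's classical method. Second moments of disc packings are studied in [GS]; we need only the elementary area bound.

### Standard facts

Write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and set

$$A=1-\Delta,\qquad F(s)=\frac{|s|^{p+1}}{p+1},\qquad J(u)=\tfrac12\|u\|_{H^1}^2-\int F(u).$$

Thus $J'(u)=Au-f(u)$. We quote three facts, all recalled in [CD, §§1.1 and 2.1].

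- **(F1)** The energy $E=J(u)+\frac12\|\partial_tu\|_{L^2}^2$ satisfies $\dot E=-2\alpha\|\partial_tu\|_{L^2}^2$ [BRS].
- **(F2)** Write $Q(x)=q(|x|)$. Both $q(r)$ and $-q'(r)$ equal $(c_q+o(1))r^{-1/2}e^{-r}$ as $r\to\infty$, with $c_q>0$. By the radial equation, so does $q''(r)$. In particular $|\nabla Q|+|\nabla^2Q|\lesssim Q\lesssim e^{-|x|}$.
- **(F3)** The kernel of $A-f'(Q)$ in $H^1$ is spanned by $\partial_1Q$ and $\partial_2Q$ [CGNT].

## 2. Proof of the theorem

Fix $k\ge2$. For $z=(z_0,\dots,z_k)\in(\mathbb R^2)^{k+1}$, put

$$|z|^2=\sum_i|z_i|^2,\qquad r_{ij}=|z_i-z_j|,\qquad D=\min_{i\ne j}r_{ij}.$$

With $e_1=(1,0)$, define the pair potential and the interaction energy by

$$\Psi(r)=\int Q(x)^p\,Q(re_1-x)\,dx,\qquad G(z)=\sum_{i=1}^k\Psi(r_{0i})-\sum_{1\le i<j\le k}\Psi(r_{ij}).$$

By (F2), for $m=0,1,2$ the function $r^{1/2}e^r\partial_1^mQ(re_1-x)$ is bounded by $C(1+|x|)^{1/2}e^{|x|}$ and tends to $(-1)^mc_qe^{x_1}$ as $r\to\infty$. Dominated convergence gives

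$$(-1)^m\Psi^{(m)}(r)=(c_\Psi+o(1))\,r^{-1/2}e^{-r}\qquad(m=0,1,2), \tag{3}$$

with $c_\Psi>0$. The following two propositions are proved in §3 and §4.

**Proposition 1 (geometry).** *Fix $\beta>\sqrt3$. Uniformly over configurations with $G\ge-e^{-\beta D}$, as $D\to\infty$,*

$$G\le\sqrt5\,|\nabla G|+o(\Psi(D)), \tag{A}$$

$$\Psi(D)\,\big(G+2e^{-\beta D}\big)\lesssim|\nabla G|^2. \tag{B}$$

**Proposition 2 (reduction).** *Suppose a solution satisfies (2). Then there are $c_0>0$, $\beta\in(\sqrt3,1.8)$ and a $C^1$ path $z(t)$ with $D\to\infty$ such that, for large $t$,*

$$c_0\dot z=-\nabla G(z)+O(e^{-1.4D}),\qquad G(z)\ge-e^{-\beta D}.$$

**Proof of the theorem.** Since $u\mapsto-u$ preserves (1), it suffices to show that (2) implies $k\le5$. Take the path from Proposition 2, and let $t$ be large.

By (B), $|\nabla G|^2\gtrsim\Psi(D)e^{-\beta D}$. Since $1+\beta<2.8$, this gives $e^{-1.4D}=o(|\nabla G|)$. Therefore

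$$-\dot G=(1+o(1))\,|\nabla G|\,|\dot z|>0. \tag{4}$$

As $G\to0$, it follows that $G>0$. The function $D(t)$ is locally Lipschitz, with $|\dot D|\le2|\dot z|$ almost everywhere. By (3), (B) and (4),

$$\Big|\frac d{dt}\sqrt{\Psi(D)}\Big|\lesssim\sqrt{\Psi(D)}\,|\dot z|\lesssim\frac{|\nabla G|\,|\dot z|}{\sqrt G}\lesssim-\frac d{dt}\sqrt G.$$

Integrating over $[t,\infty)$ gives $\Psi(D)\lesssim G$.

Now (A) becomes $G\le(\sqrt5+o(1))|\nabla G|$, and (4) yields

$$|\dot z|\le(\sqrt5+o(1))\,\frac d{dt}\log\frac1G.$$

We integrate again. Since $\log(1/G)$ tends to infinity and is at most $(1+o(1))D$, we obtain

$$|z|^2\le(5+o(1))\,D^2. \tag{5}$$

On the other hand, the $k+1$ open discs of radius $D/2$ centred at the $z_i$ are disjoint. The mean of $|x|^2$ over their union is $|z|^2/(k+1)+D^2/8$. Among sets of the same area, this mean is smallest for the disc centred at the origin, where it equals $(k+1)D^2/8$. Hence

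$$|z|^2\ge\frac{k(k+1)}8\,D^2.$$

Together with (5), this gives $k(k+1)\le40$, so $k\le5$. ∎

The constant in (5) is attained by the pentagonal solutions of [CD].

## 3. Geometry: proof of Proposition 1

It suffices to show that every sequence of configurations with $D\to\infty$ and $G\ge-e^{-\beta D}$ has a subsequence along which (A) and (B) hold. We omit the sequence index.

Put $g=-\Psi'$ and $n_{ij}=(z_j-z_i)/r_{ij}$. In this section $\sum_j$ runs over $j\in\{1,\dots,k\}\setminus\{i\}$. For $i\ge1$,

$$-\nabla_{z_i}G=g(r_{0i})\,n_{0i}+\sum_jg(r_{ij})\,n_{ij}. \tag{6}$$

Pass to a subsequence along which $n_{ij}\to\omega_{ij}$ and $e^{D-r_{ij}}\to b_{ij}\in[0,1]$ for all distinct $i,j\in\{0,\dots,k\}$. The largest of the *weights* $b_{ij}$ is $1$, and $b_{ij}>0$ implies $r_{ij}=D+O(1)$. By (3), both $\Psi(r_{ij})/\Psi(D)$ and $g(r_{ij})/\Psi(D)$ tend to $b_{ij}$.

For $i\ge1$ write $a_i=b_{0i}$ and $\omega_i=\omega_{0i}$. Define the limiting force on $z_i$ and its share of the energy by

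$$V_i=a_i\omega_i+\sum_jb_{ij}\omega_{ij},\qquad \gamma_i=a_i-\frac12\sum_jb_{ij}.$$

Then

$$-\frac{\nabla_{z_i}G}{\Psi(D)}\to V_i,\qquad \frac G{\Psi(D)}\to\sum_{i=1}^k\gamma_i\ge0. \tag{7}$$

Let $I=\{i\ge1:a_i>0\}$. For $i\in I$ we have $(z_i-z_0)/D\to\omega_i$, so these unit vectors are at mutual distance at least $1$. Hence $|I|\le6$, and if $|I|=6$ they form a regular hexagon.

**Step 1. Force dominates energy: $\gamma_i\le|V_i|$.**

If $i\notin I$, then $\gamma_i\le0$. Suppose $i\in I$ and $b_{ij}>0$, with $j\ge1$. Then $(z_j-z_0)/D\to\omega_i+\omega_{ij}$, and this limit has length at least $1$. Thus $\omega_i\cdot\omega_{ij}\ge-\frac12$, which gives $V_i\cdot\omega_i\ge\gamma_i$.

**Step 2. The angle sum.**

Suppose $|I|=6$. Label $I=\{1,\dots,6\}$ in cyclic order and read these indices modulo $6$. Define the lengths of the six *spokes* and six *sides*, and their maximal excess over $D$, by

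$$\rho_i=r_{0i},\qquad s_i=r_{i,i+1},\qquad h=\max_{i\in I}\max(\rho_i,s_i)-D.$$

All twelve lengths lie in $[D,D+h]$, and $h=o(D)$. By Taylor expansion at the equilateral triangle, the angle of the triangle $z_0z_iz_{i+1}$ at $z_0$ is

$$\arccos\frac{\rho_i^2+\rho_{i+1}^2-s_i^2}{2\rho_i\rho_{i+1}}=\frac\pi3+\frac{2s_i-\rho_i-\rho_{i+1}}{\sqrt3\,D}+O\Big(\frac{h^2}{D^2}\Big).$$

These six angles sum to $2\pi$, so

$$\sum_{i=1}^6(s_i-\rho_i)=O(h^2/D). \tag{8}$$

**Step 3. Proof of (A).**

We claim that at most five of the $\gamma_i$ are positive. Otherwise $|I|=6$, and for every $i\in I$,

$$a_i>\tfrac12(b_{i-1,i}+b_{i,i+1})\ge\sqrt{b_{i-1,i}\,b_{i,i+1}}.$$

Multiplying gives $\prod_{i\in I} a_i>\prod_{i\in I} b_{i,i+1}$. However, $\rho_i=D+O(1)$ and $s_i\ge D$, so (8) gives $h\le O(1)+o(h)$. Thus $h=O(1)$, and the right side of (8) tends to $0$. Exponentiating gives $\prod_{i\in I} a_i=\prod_{i\in I} b_{i,i+1}$, a contradiction.

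By the claim, Step 1 and the Cauchy–Schwarz inequality,

$$\sum_{i=1}^k\gamma_i\le\sqrt5\,\Big(\sum_{i=1}^k|V_i|^2\Big)^{1/2}.$$

By (7), this proves (A).

**Step 4. Reduction of (B) to the hexagon.**

If some $V_i\ne0$, then $|\nabla G|\gtrsim\Psi(D)$, and (B) follows from $G\le k\Psi(D)$. So assume that all $V_i$ vanish.

By Step 1 and (7), all $\gamma_i$ vanish. For $i\notin I$, this says that every weight involving $i$ is zero. In particular $I\neq\varnothing$.

Let $i\in I$. If $b_{ij}>0$ with $j\ge1$, then $j\in I$ and $\omega_j=\omega_i+\omega_{ij}$. Hence $\omega_j$ and $\omega_{ij}$ are the rotations of $\omega_i$ by $\pm\pi/3$ and $\pm2\pi/3$ respectively. There is at most one such $j$ for each sign. Three unit vectors at mutual angles $2\pi/3$ balance only with equal weights. So $V_i=0$ forces both neighbours $j$ to be present, with $b_{ij}=a_i$.

It follows that $|I|=6$, that the spokes and sides all have the same weight, and that all other weights vanish. The common weight must be $1$. Thus $h\to0$, and eventually $D$ is one of the twelve lengths $\rho_i,s_i$.

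**Step 5. Proof of (B) near the hexagon.**

Let $P$ be the sum of $\Psi(r_{ij})$ over the pairs $1\le i<j\le k$ that are not sides. These pairs have weight zero, and $r_{13}/D\to\sqrt3<\beta$. Therefore

$$P=o(\Psi(D)),\qquad e^{-\beta D}=o(P). \tag{9}$$

We first bound the energy from above. For $j\ge7$, choose $i\in I$ with $\omega_i\cdot\omega_j\ge\sqrt3/2$. Since $\rho_i=D+o(1)$ and $r_{0j}\ge D$, the law of cosines gives

$$r_{ij}^2\le r_{0j}^2-(\sqrt3-1-o(1))\,Dr_{0j}\le(r_{0j}-D/3)^2.$$

Thus $\Psi(r_{0j})=o(\Psi(r_{ij}))=o(P)$. Also, by Taylor expansion at $D$ and (8),

$$\sum_{i=1}^6\big(\Psi(\rho_i)-\Psi(s_i)\big)=g(D)\sum_{i=1}^6(s_i-\rho_i)+O(\Psi(D)h^2)=O(\Psi(D)h^2).$$

Hence

$$G+P/2\le C\,\Psi(D)h^2. \tag{10}$$

Next we bound $h$ by the force. Every angle of each triangle $z_0z_iz_{i+1}$ is $\pi/3+O(h/D)$, so $n_{0i}+n_{i,i+1}+n_{i,i-1}=O(h/D)$. For $i\in I$, formula (6) therefore becomes

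$$-\nabla_{z_i}G=\big(g(s_i)-g(\rho_i)\big)n_{i,i+1}+\big(g(s_{i-1})-g(\rho_i)\big)n_{i,i-1}+O\big(P+\Psi(D)h/D\big).$$

The angle between $n_{i,i+1}$ and $n_{i,i-1}$ tends to $2\pi/3$, and $g'=-(1+o(1))\Psi(D)$ on $[D,D+h]$. Consequently

$$\Psi(D)\big(|s_i-\rho_i|+|s_{i-1}-\rho_i|\big)\lesssim|\nabla G|+P+\Psi(D)h/D.$$

The list $\rho_1,s_1,\rho_2,\dots,\rho_6,s_6$ contains both $D$ and $D+h$. Summing over $i$ and absorbing the last term gives

$$\Psi(D)h\lesssim|\nabla G|+P.$$

Substituting this in (10), we obtain

$$\Psi(D)(G+P/2)\le C'\big(|\nabla G|^2+P^2\big).$$

By (9), eventually $C'P^2\le\Psi(D)P/4$ and $P/4\ge2e^{-\beta D}$. This proves (B). ∎

## 4. Reduction: proof of Proposition 2

Set $Q_0=Q(\cdot-z_0)$ and $Q_i=-Q(\cdot-z_i)$ for $i\ge1$. Define

$$U=U_z=\sum_{i=0}^kQ_i,\qquad W(z)=J(U)-(k+1)J(Q),\qquad L=A-f'(U).$$

Write $\partial_zU$ for the vector of the $2k+2$ derivatives of $U$ with respect to $z$. Finally, set

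$$\delta=e^{-0.9D},\qquad \theta=\tfrac1{10}\min(p-2,1),\qquad \beta=\sqrt3+\theta/4<1.8.$$

### 4.1. Static estimates

**Lemma 3.** *As $D\to\infty$,*

$$\|J'(U)\|_{L^2}+\|L\partial_zU\|_{L^2}+\sum_{i\ne j}\int|Q_iQ_j|\lesssim\delta, \tag{11}$$

$$|W-G|+|\nabla W-\nabla G|\lesssim e^{-1.4D}, \tag{12}$$

$$W\le G+o(e^{-\beta D}). \tag{13}$$

*Proof.* At a point $x$, let $m_1\ge m_2\ge m_3$ be the three largest of the numbers $|Q_i(x)|$. Let $d_1\le d_2\le d_3$ be the three smallest of the distances $|x-z_i|$. Then $m_l\lesssim e^{-d_l}$ and $d_1+d_2\ge D$, so

$$m_1m_2\lesssim e^{-0.9D-0.2d_1},\qquad m_1m_2^2\lesssim e^{-1.4D-0.2d_1}. \tag{14}$$

Also $\int e^{-cd_1}dx\lesssim1$ for each fixed $c>0$, uniformly in $z$.

We have $J'(U)=\sum f(Q_i)-f(U)$ and $L\nabla_{z_i}U=(f'(U)-f'(Q_i))\nabla Q_i$. These functions, and the products $Q_iQ_j$ with $i\neq j$, are all $O(m_1m_2)$. This proves (11).

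Since $AQ_i=f(Q_i)$ and $\sum_{i\ne j}\int f(Q_i)Q_j=-2G$, expanding $\|U\|_{H^1}^2$ gives

$$G-W=\int T(Q_0,\dots,Q_k)\,dx,\qquad T(\xi)=F\Big(\sum_i\xi_i\Big)-\sum_iF(\xi_i)-\sum_{i\ne j}f(\xi_i)\xi_j.$$

With $S=\sum\xi_i$, we compute

$$\partial_jT=f(S)-f(\xi_j)-f'(\xi_j)(S-\xi_j)-\sum_{i\ne j}f(\xi_i).$$

Let $m_1\ge m_2\ge m_3$ again denote the three largest $|\xi_i|$. Since $p>2$, Taylor's formula at the largest entry gives

$$|\partial_jT|\lesssim m_1^{p-1}m_2\ \text{ for all }j,\qquad |\partial_jT|\lesssim m_1^{p-2}m_2^2\ \text{ if }|\xi_j|=m_1. \tag{15}$$

Thus $|\xi_j\partial_jT|\lesssim m_1^{p-1}m_2^2$ for every $j$. By Euler's identity $(p+1)T=\sum\xi_j\partial_jT$, the same bound holds for $|T|$. Since $|\nabla Q_j|\lesssim|Q_j|$, estimate (12) follows from (14).

For (13), first suppose that $\xi$ has only two nonzero entries, $a$ and $b$. As a function of $(a,b)$, $T$ vanishes on both axes, and

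$$\partial_a\partial_bT=p\big(|a+b|^{p-1}-|a|^{p-1}-|b|^{p-1}\big)$$

has the sign of $ab$. So $T\ge0$ in this case. For general $\xi$, shrink all but the two largest entries to zero and use (15). This gives

$$T\ge-Cm_1^{p-1}m_2m_3. \tag{16}$$

We claim that $d_1+d_2+d_3\ge\sqrt3D$. Consider a point minimizing the sum of the distances to three given centres. If it is one of these centres, the sum is at least $2D$. Otherwise the three unit vectors towards the centres sum to zero, so they make angles $2\pi/3$. The distances $l_1\le l_2\le l_3$ from that point then satisfy

$$3D^2\le3(l_1^2+l_1l_2+l_2^2)\le(l_1+2l_2)^2\le(l_1+l_2+l_3)^2.$$

This proves the claim.

Combine the claim with $2d_1+d_2+d_3\ge2D$, using weights $1-\theta$ and $\theta$. Since $p-1\ge1+2\theta$, we obtain

$$(p-1)d_1+d_2+d_3\ge\big(\sqrt3+(2-\sqrt3)\theta\big)D+\theta d_1.$$

As $2-\sqrt3>1/4$, integrating (16) proves (13). ∎

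We also need the usual invertibility estimate.

**Lemma 4.** *For large $D$ and all $\psi\in H^1$,*

$$\|\psi\|_{H^1}\lesssim\|L\psi\|_{H^{-1}}+|\langle\psi,\partial_zU\rangle|.$$

*Proof.* Otherwise there is a sequence of pairs $(z,\psi)$ with $D\to\infty$ and $\|\psi\|_{H^1}=1$ along which the right side tends to $0$. Every weak limit of $\psi(\cdot+z_i)$ lies in the kernel of $A-f'(Q)$ and is orthogonal to $\nabla Q$. By (F3) it is zero. Rellich's theorem and the bound $f'(U)\lesssim\sum|Q_i|$ then give $\int f'(U)\psi^2\to0$. Hence $1=\langle L\psi,\psi\rangle+\int f'(U)\psi^2\to0$, a contradiction. ∎

### 4.2. Choice of the centres

Let $u$ satisfy (2). From now on $t$ is large, and constants may depend on $u$. Put $v=\partial_tu$ and $w=u+v/(2\alpha)$. Equation (1) says that

$$2\alpha\,\partial_tw=-J'(u)\quad\text{in }H^{-1}.$$

The function $\Theta(t,z)=\langle w(t)-U_z,\partial_zU_z\rangle$ is $C^1$, and $\Theta(t,y(t))\to0$. With $\kappa=\|\partial_1Q\|_{L^2}^2$, estimate (11) gives

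$$M:=-\partial_z\Theta=\kappa\,\mathrm{Id}+O\big(\delta+\|w-U_z\|_{L^2}\big). \tag{17}$$

So $z\mapsto z+\Theta(t,z)/\kappa$ is a contraction of a ball of small fixed radius about $y(t)$. Thus $\Theta(t,\cdot)$ has a unique zero $z(t)$ in this ball, and $z(t)=y(t)+o(1)$.

The given centres $y$ need not be continuous. However, for $s$ near a large $t$, (2) and the continuity of $u$ show that $y(s)$ is close to $y(t)$ up to a permutation of $y_1,\dots,y_k$. By uniqueness and the implicit function theorem, we can therefore relabel so that $z$ is $C^1$.

Put $\varepsilon=u-U_{z(t)}$. Then $D\to\infty$ and $\|\varepsilon\|_{H^1}\to0$. The identity $\Theta(t,z(t))=0$ and its time derivative read

$$2\alpha\langle\varepsilon,\partial_zU\rangle=-\langle v,\partial_zU\rangle,\qquad 2\alpha M\dot z=-\langle J'(u),\partial_zU\rangle. \tag{18}$$

By Taylor's formula and the Sobolev embedding,

$$J'(u)=J'(U)+L\varepsilon+O_{L^2}\big(\|\varepsilon\|_{H^1}^2\big). \tag{19}$$

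We measure the distance from equilibrium by

$$X^2=\|J'(u)\|_{H^{-1}}^2+\|v\|_{L^2}^2.$$

By (2), (11) and (19), $X\to0$. Lemma 4, (11) and (17)–(19) give

$$\|\varepsilon\|_{H^1}\lesssim X+\delta,\qquad|\dot z|\lesssim X. \tag{20}$$

Expanding $J$ at $U$ and using (11) and (20), we find

$$\mathcal E:=E-(k+1)J(Q)=W(z)+O(X^2+\delta^2). \tag{21}$$

In particular $\mathcal E\to0$, so $\mathcal E\ge0$ by (F1).

### 4.3. The bound $X\lesssim\delta$

Let $\phi=A^{-1}J'(u)=u-A^{-1}f(u)$, so that $X=\|(\phi,v)\|_{H^1\times L^2}$. In $L^2\times H^{-1}$ we have

$$\partial_t\phi=v-A^{-1}(f'(u)v),\qquad \partial_tv=-A\phi-2\alpha v. \tag{22}$$

Since $u$ is bounded in $H^1$,

$$\|f'(u)v\|_{H^{-1}}\lesssim\|f'(u)\|_{L^4}\|v\|_{L^2}\lesssim\|v\|_{L^2}.$$

So (22) is the free Klein–Gordon system with a perturbation that is bounded on $H^1\times L^2$. Duhamel's formula and Gronwall's inequality give

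$$X(t)\lesssim X(s)\qquad(t-1\le s\le t). \tag{23}$$

System (22) also gives

$$\frac d{dt}\langle\phi,v\rangle\le C\|v\|_{L^2}^2-\tfrac12\|\phi\|_{H^1}^2.$$

Set $K=\mathcal E-W(z)+\eta\langle\phi,v\rangle$, with $\eta>0$ small and fixed. Since $\nabla W=\langle J'(U),\partial_zU\rangle=O(\delta)$, we have $|\frac d{dt}W(z)|\lesssim\delta X$. By (F1) and (21), there is $c>0$ such that

$$\dot K\le-cX^2+C\delta^2,\qquad |K|\le C(X^2+\delta^2).$$

Let $t_0$ be large, $t\ge t_0+1$ and $0<\mu<1$. Multiply the first inequality by $\chi(s)=e^{-\mu|s-t|}$ and integrate by parts over $s\ge t_0$. All integrals converge because $X$ and $\delta$ are bounded. Since $|\chi'|=\mu\chi$, we get

$$c\int_{t_0}^\infty\chi X^2\le C\chi(t_0)+C\mu\int_{t_0}^\infty\chi X^2+C\int_{t_0}^\infty\chi\,\delta^2,$$

with $C$ independent of $\mu$, $t_0$ and $t$.

Fix $\mu$ with $C\mu\le c/2$. By (20), $\dot D\to0$, so we can then fix $t_0$ such that

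$$\delta(s)^2\le e^{\mu|s-t|/2}\,\delta(t)^2\qquad(s,t\ge t_0).$$

This gives $\int_{t_0}^\infty\chi\delta^2\lesssim\delta(t)^2$ and $\chi(t_0)\le\delta(t)^2/\delta(t_0)^2$. Using (23), we conclude that

$$X(t)^2\lesssim\int_{t_0}^\infty\chi X^2\lesssim\delta(t)^2.$$

### 4.4. Conclusion

By (20), we now have $\|\varepsilon\|_{H^1}+\|v\|_{L^2}+|\dot z|\lesssim\delta$. Hence $M=\kappa\,\mathrm{Id}+O(\delta)$. By (18), (19), (11) and (12),

$$2\alpha\kappa\,\dot z=-\nabla W-\langle\varepsilon,L\partial_zU\rangle+O(\delta^2)=-\nabla G+O(e^{-1.4D}).$$

Finally, $\delta^2=e^{-1.8D}=o(e^{-\beta D})$. So (21) and (13) give

$$0\le\mathcal E=W+O(\delta^2)\le G+o(e^{-\beta D}).$$

This proves Proposition 2 with $c_0=2\alpha\kappa$, and completes the proof of the theorem. ∎

## References

[BRS] N. Burq, G. Raugel, W. Schlag, *Long time dynamics for damped Klein–Gordon equations*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

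[CD] R. Côte, H. Du, *Construction of multi solitary waves with symmetry for the nonlinear damped Klein–Gordon equation*, arXiv:2411.11703.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007/08).

[CMYZ] R. Côte, Y. Martel, X. Yuan, L. Zhao, *Description and classification of 2-solitary waves for nonlinear damped Klein–Gordon equations*, arXiv:1908.09527.

[GS] R. L. Graham, N. J. A. Sloane, *Penny-packing and two-dimensional codes*, Discrete Comput. Geom. 5 (1990).

[HJ] A. Haraux, M. A. Jendoubi, *Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity*, Calc. Var. Partial Differential Equations 9 (1999).

[I1] K. Ishizuka, *Long-time asymptotics of 3-solitary waves for the damped nonlinear Klein–Gordon equation*, arXiv:2503.14889.

[I2] K. Ishizuka, *Long-time asymptotics of (1,3)-sign solitary waves for the damped nonlinear Klein–Gordon equation*, arXiv:2602.01205.

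[I3] K. Ishizuka, *Classification and long-time asymptotics of (2,2)-sign solitons for the damped nonlinear Klein–Gordon equation*, arXiv:2609.13207.

[I4] K. Ishizuka, *Nonexistence of (1,6)-sign soliton solutions for the damped nonlinear Klein–Gordon equation in 2D*, arXiv:2611.26635.

[IN] K. Ishizuka, K. Nakanishi, *Global dynamics around 2-solitons for the nonlinear damped Klein–Gordon equations*, arXiv:2109.03737.

[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
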